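\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{palatino}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\KC}{K_{\bb{C}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Eu}{Eu}
\begin{document}

\title[Lusztig-Vogan Bijection in All Types]{Quantization and the Lusztig-Vogan Bijection for Simple Groups of All Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any complex simple group. We prove a closed formula for the Lusztig-Vogan bijection for all equivariant vector bundles on even nilpotent orbits, and more generally on birationally Richardson orbits. We also compute the bijection for all local systems on all nilpotent orbits. Finally, we show that every equivariant vector bundle on a nilpotent orbit is quantized by a virtual Harish-Chandra bimodule annihilated by a unipotent ideal.
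\end{abstract}
\maketitle

\section{Introduction}
\subsection{Vector Bundles and Quantization}
Let $G$ be a simply connected complex simple group, with maximal torus $T$, weight lattice $\Lambda$, root system $\Phi$, Weyl group $W$ and nilpotent cone $\mc{N} \subset \mf{g}$. By a {\bf bimodule} we mean a Harish-Chandra $U(\mf{g})$-bimodule $X$ of finite length. Its restriction to $\KC \cong G$ is the space of sections of the sheaf $\mathrm{gr}\, X$. Taking sections identifies the Grothendieck group $K^G(\mc{N})$ with the free abelian group on the modules $\Ind_T^G(e^{\lambda})$, $\lambda \in \Lambda^+$ (\cite{V2}, \cite{Be1}), so we regard $X|_{\KC}$ as an element of $K^G(\mc{N})$. If $X$ is supported on the closure of an orbit $\mc{O} = G \cdot e$, the restriction of this class to $\mc{O}$ is the class of a representation of $G_e$, the {\bf isotropy representation} of $X$ \cite{V1}.

The Orbit Method asks to reverse this passage. For local systems this has been done by Losev, Mason-Brown and Matvieievskyi, extending \cite{BV} and the results on classical groups in \cite{W}. They attach a {\bf unipotent ideal} $I(\widetilde{\mc{O}}) \subset U(\mf{g})$ to each finite connected cover $\widetilde{\mc{O}}$ of $\mc{O}$, and prove the following.
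\begin{theorem}[\cite{LMM}, \cite{MM}] \label{thm:LMM}
The ideal $I(\widetilde{\mc{O}})$ is maximal, with associated variety $\overline{\mc{O}}$. Its infinitesimal character is real and is preserved by birational induction. As a $G$-module, $U(\mf{g})/I(\mc{O})$ is the ring of regular functions $R(\mc{O})$. If $\widetilde{\mc{O}}$ is the universal cover, then for each irreducible representation $\pi$ of $A(\mc{O}) = G_e/(G_e)^0$ there is an irreducible bimodule $X_{\mc{O},\pi}$, annihilated by $I(\widetilde{\mc{O}})$, with
$$X_{\mc{O},\pi}|_{\KC} \cong R(\mc{O},\pi) := \Ind_{G_e}^G(\pi).$$
\end{theorem}

For an arbitrary irreducible representation $\sigma$ of $G_e$, let $IC(\mc{O},\sigma) \in K^G(\mc{N})$ be the class of the corresponding simple perverse coherent sheaf \cite{Be1}, with its sign chosen so that it restricts to $\sigma$ on $\mc{O}$. These classes form a basis of $K^G(\mc{N})$. Our first result quantizes every $\sigma$.\\

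\noindent{\bf Theorem A} (Sections \ref{subsec:weak} and \ref{subsec:all}).
{\it Let $\mc{O}$ be a nilpotent orbit and $\sigma \in \widehat{G_e}$.
\begin{itemize}
\item[(a)] Some integer combination $X$ of irreducible bimodules with left annihilator $I(\mc{O})$ has isotropy representation $\sigma$. Consequently, $K^G(\overline{\mc{O}})$ is spanned by the classes of the irreducible bimodules supported on $\overline{\mc{O}}$.
\item[(b)] Suppose $G$ is classical or $\mc{O}$ is birationally rigid. Then one can take $X|_{\KC} = IC(\mc{O},\sigma)$. Among the irreducible bimodules with left annihilator $I(\mc{O})$ whose isotropy representation contains $\sigma$, exactly one has right infinitesimal character of minimal norm. It contains $\sigma$ once, and different $\sigma$ give different bimodules.
\end{itemize}}

\subsection{The Lusztig-Vogan Bijection}
Bezrukavnikov \cite{Be1} proved that
\begin{align} \label{eq:LV}
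IC(\mc{O},\sigma) = \pm \Ind_T^G(e^{\lambda}) + \sum_{\lambda' < \lambda} m_{\lambda'} \Ind_T^G(e^{\lambda'})
\end{align}
in the dominance order, and that $\Gamma: (\mc{O},\sigma) \mapsto \lambda$ is a bijection onto $\Lambda^+$. This is the {\bf Lusztig-Vogan bijection}. Thus $\Gamma(\mc{O},\sigma)$ is the least possible maximal term of an extension of $\sigma$ to $\overline{\mc{O}}$. By Theorem A, this least value is always attained by a virtual bimodule whose constituents are supported on $\overline{\mc{O}}$.

The problem is to find $\Gamma$ without first computing \eqref{eq:LV}, whose coefficients come from affine Kazhdan-Lusztig polynomials. Achar \cite{Ac} solved it for $GL(n)$, and Rush \cite{Ru} simplified the solution. In other types, Chmutova and Ostrik \cite{CO} studied the trivial bundles, and Wong \cite{W} treated the representations of the Lusztig quotient on classical special orbits.

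Let $P = LU$ be a parabolic subgroup with Richardson orbit $\mc{O}$, and let $e \in \mc{O} \cap \mf{u}$. We call $\mc{O}$ {\bf birationally Richardson} for $P$ if $T^*(G/P) \to \overline{\mc{O}}$ is birational, that is, if $G_e \subset P$. Every even orbit, and so every distinguished orbit, has this property for its Jacobson-Morozov parabolic. Let $V_{\mu}$ be the irreducible $L$-module of highest weight $\mu$, let $2\rho_L$ be the sum of the positive roots of $L$, and write $\nu^+$ for the dominant $W$-conjugate of a weight $\nu$. Our main result reduces $\Gamma$ to branching from $L$ to $G_e$.\\

\noindent{\bf Theorem B} (Section \ref{sec:B}).
{\it Let $G$ be of any type, and let $\mc{O}$ be birationally Richardson for $P = LU$. Given $\sigma \in \widehat{G_e}$, choose $\mu$ so that $\sigma$ occurs in $V_{\mu}|_{G_e}$ and $\|\mu + 2\rho_L\|$ is as small as possible. Then $\sigma$ occurs in $V_{\mu}$ exactly once, and}
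$$\Gamma(\mc{O},\sigma) = (\mu + 2\rho_L)^+.$$

For $GL(n)$ this formula is due to Achar (\cite[Claim 2.3.1]{Ac}, see \cite[Section 2]{AS}). For trivial $\sigma$ it is proved in \cite[Section 3.1]{CO}. The inequality $\Gamma(\mc{O},\sigma) \leq (\mu+2\rho_L)^+$ is easy. The point is that neither cancellation between different $V_{\mu}$ nor a correction on the boundary of $\mc{O}$ can lower the maximal term. We exclude the corrections by an argument with cells, and the cancellation by using Higgs bundles on $\bb{P}^1$ for the dual group.

\subsection{Local Systems and Distinguished Involutions}
Covers of nilpotent orbits have Cohen-Macaulay rings of functions \cite{Br}, so $IC(\mc{O},\pi) = R(\mc{O},\pi)$ for $\pi \in \widehat{A(\mc{O})}$. Hence $\Gamma(\mc{O},\pi)$ is the maximal term of $X_{\mc{O},\pi}$. This is the idea behind the calculations in \cite{W}, and it can be carried out for all orbits at once.

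Let $\xi$ be the dominant infinitesimal character of the unipotent ideal of the universal cover of $\mc{O}$. Let $W'$ be its integral Weyl group and $W''$ its stabilizer, with longest elements $w'$ and $w''$. Let $z \mapsto z^*$ be the Lusztig-Mathas involution of $W'$, recalled in Section \ref{subsec:max}.\\

\noindent{\bf Theorem C} (Section \ref{subsec:max}).
{\it Let $\mc{O}$ be any nilpotent orbit and $\pi \in \widehat{A(\mc{O})}$. Write the Langlands parameter of $X_{\mc{O},\pi}$ as $(w'z\xi, \eta)$, with $\eta$ dominant for $W'$ and $z \in W'$ of minimal length. Then
$$\Gamma(\mc{O},\pi) = (z^*\xi - \eta)^+.$$
In particular $\Gamma(\mc{O},\mathrm{triv}) = (d\xi - \xi)^+$, where $d$ is the distinguished involution in the left cell of $w'w''$.}\\

The weights $\xi$ are listed in \cite{LMM} and \cite{MM}. So the last formula expresses the canonical distinguished involutions of all affine Weyl groups, which \cite{CO} tabulates in low rank, in terms of finite Weyl groups.

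We do not obtain a closed formula for $\Gamma(\mc{O},\sigma)$ in the remaining case, where $\mc{O}$ is not birationally Richardson and $\sigma$ is nontrivial on $(G_e)^0$.

\section{Cells in Affine Weyl Groups}
\subsection{Basic Setup}
The groups $W_a = W \ltimes \bb{Z}\Phi \subset \Wt = W \ltimes \Lambda$ act on $E = \Lambda \otimes \bb{R}$. Let $\mathsf{A}$ be the alcove on which all positive coroots take values in $(0,1)$. Let $S$ be the set of reflections in its walls and $\Omega$ its stabilizer, so that $\Wt = W_a \rtimes \Omega$. Write $W_p$ for the stabilizer of $p \in E$ in $W_a$.

Let $W^f$ be the set of $w \in \Wt$ that are minimal in $wW$. The bijection $W^f \to \Lambda$, $w \mapsto w(0)$, defines the {\bf Bruhat order} on $\Lambda$. The element $w_{\lambda} \in W^f$ corresponding to $\lambda \in \Lambda^+$ is minimal in $Ww_{\lambda}W$, and all minimal double coset representatives have this form.

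\begin{lemma} \label{lem:dist}
Let $p,q \in \overline{\mathsf{A}}$ and let $g \in \Wt$ be minimal in $W_p g W_q$. If $g' < g$, then $\|g'q - p\| < \|gq - p\|$.
\end{lemma}
\begin{proof}
Let $r$ be a reflection with $rk < k$, where $k \in \Wt$. Its hyperplane separates $\mathsf{A}$ from $k\mathsf{A}$, so $\|rkq - p\| \leq \|kq - p\|$. Equality forces $r$ to fix $p$ or $kq$, and then $rk \in W_p k W_q$. Apply this along a chain from $g$ down to $g'$.
\end{proof}

Let $C_w$ be the Kazhdan-Lusztig basis of the Hecke algebra of $\Wt$, with $C_s^2 = (v+v^{-1})C_s$, and write $C_uC_x = \sum_w h_{u,x,w}C_w$. We use the following facts from \cite{Lu1} and \cite[Chapters 13--18]{Lu2}.
\begin{itemize}
\item The coefficients of $h_{u,x,w}$ are nonnegative, and its exponents have constant parity. If $h_{u,x,w} \neq 0$, then $w \leq_R u$, $w \leq_L x$ and $\mathbf{a}(w) \geq \mathbf{a}(u)$. Left descent sets are constant on right cells.
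\item The degree of $h_{u,x,w}$ is at most $\mathbf{a}(w)$. The coefficients $\gamma_{u,x}^w$ of $v^{\mathbf{a}(w)}$ are the structure constants of a ring $\mathbf{J}$ with basis $t_w$.
\item Each one-sided cell contains one distinguished involution $d$. The product $t_dt_u$ equals $t_u$ if $u \sim_R d$ and is zero otherwise, and likewise for $t_ut_d$ and $\sim_L$. If $u \sim_L d$, then $t_d$ occurs in $t_{u^{-1}}t_u$.
\end{itemize}
In addition, each two-sided cell meets $W^f$ in a single left cell \cite{LX}.

At $v = -1$ the element $C_w$ becomes
$$c_w = \sum_{g \leq w} (-1)^{\ell(w) - \ell(g)} P_{g,w}(1)\, g \in \bb{Z}\Wt.$$
We have $c_ws = -c_w$ if $ws < w$, and similarly on the left. Let $\Wt$ act on $\bb{Z}[\Lambda]$ by $ge^{\nu} = e^{g(\nu)}$. Then $c_we^0 = 0$ for $w \notin W^f$, and the remaining $c_we^0$ form a basis of $\bb{Z}[\Lambda]$. We write $\Ind : \bb{Z}[\Lambda] \to K^G(\mc{N})$ for the $W$-invariant linear map $e^{\nu} \mapsto \Ind_T^G(e^{\nu})$.

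\begin{theorem}[\cite{Be2}, Corollary 1, Theorem 4 and Proposition 1] \label{thm:bez}
We have $\Ind(c_we^0) = 0$ unless $w = w_{\lambda}$ for some $\lambda = \Gamma(\mc{O},\sigma)$, and then $\Ind(c_we^0) = \pm IC(\mc{O},\sigma)$. Two such elements $w_{\lambda}$ lie in the same two-sided cell if and only if their orbits agree. If $\sigma$ is trivial, then $w_{\lambda}$ is a distinguished involution.
\end{theorem}

Finally, let $W_J$ be a standard parabolic subgroup of $W_a$, and let $\Wt^J$ be the set of minimal representatives of $\Wt/W_J$. By \cite{Ge}, for $b \in \Wt^J$ and $z \in W_J$,
\begin{align} \label{eq:geck}
b\,c_z \in c_{bz} + \sum \bb{Z}\, c_{b'z'},
\end{align}
where the sum is over $b' < b$ in $\Wt^J$ and $z' \leq_L z$ in $W_J$. Also, the elements $u \leq_L z$ of $\Wt$ are exactly the $b'z'$ with $b' \in \Wt^J$ and $z' \leq_L z$ in $W_J$.

\subsection{A Map between Cells}
For $x \in W_a$, put
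$$D(x) = \{ u \in \Wt \ |\ c_u x' e^0 = 0 \text{ for all } x' < x \}.$$

\begin{proposition} \label{prop:clean}
The set $D(x)$ is closed downwards under $\leq_L$. For $u \in D(x)$,
\begin{align} \label{eq:clean}
c_u x e^0 = \sum_{w \in W^f,\ w \sim_R u} n_{u,w}\, c_w e^0, \qquad n_{u,w} \in \bb{Z}_{\geq 0}.
\end{align}
The map $\theta: t_u \mapsto \sum_w n_{u,w}t_w$ commutes with left multiplication by $\mathbf{J}$.
\end{proposition}
\begin{proof}
Let $\mc{K}$ be the left ideal spanned by the $C_w$ with $w \notin W^f$. The elements $x' < x$ and the corresponding $c_{x'}$ have the same span. By positivity and parity, $h_{u,x',w}$ vanishes at $v=-1$ only if it is zero. Therefore
$$u \in D(x) \iff C_uC_{x'} \in \mc{K} \text{ for all } x' < x.$$
Multiplying on the left by any $C_g$ and using positivity gives the first statement.

We claim that $h_{u,x,w}$ is a constant for $u \in D(x)$ and $w \in W^f$. This is clear for $x = 1$. Otherwise write $x = sx_1 > x_1$ with $s \in S$. Since $C_sC_{x_1} - C_x$ involves only elements below $x$,
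$$C_uC_x \equiv C_uC_sC_{x_1} \pmod{\mc{K}}.$$
If $us < u$, the right side is $(v+v^{-1})C_uC_{x_1}$, which lies in $\mc{K}$. If $us > u$, then $C_uC_s = \sum m_{u'}C_{u'}$ with $m_{u'} \in \bb{Z}_{\geq 0}$. For $x' < x_1$ the product $C_sC_{x'}$ involves only elements below $x$, so $C_uC_sC_{x'} \in \mc{K}$. By positivity, each $u'$ with $m_{u'} > 0$ lies in $D(x_1)$. The claim follows by induction on $\ell(x)$.

Put $n_{u,w} = h_{u,x,w}$. As $c_uxe^0 = c_uc_xe^0$, this gives \eqref{eq:clean} apart from the condition $w \sim_R u$. For $g \in \Wt$ and $w \in W^f$, the coefficient of $C_w$ in $C_gC_uC_x$ is
$$\sum_{u'} h_{g,u,u'}\, n_{u',w} = \sum_{k \in W^f} n_{u,k}\, h_{g,k,w}.$$
Only elements with $\mathbf{a}(u') \leq \mathbf{a}(w)$ contribute on the left. Taking the coefficient of $v^{\mathbf{a}(w)}$, we get
\begin{align} \label{eq:lead}
\sum_{\mathbf{a}(u') = \mathbf{a}(w)} \gamma_{g,u}^{u'}\, n_{u',w} = \sum_{k \in W^f} n_{u,k}\, \gamma_{g,k}^{w}.
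\end{align}
Let $g$ be the distinguished involution in the right cell of $w$. The right side is then $n_{u,w}$, and the left side vanishes unless $u \sim_R g$. So $n_{u,w} \neq 0$ implies $w \sim_R u$. It follows that the restriction on $u'$ in \eqref{eq:lead} can be dropped, and \eqref{eq:lead} becomes $\theta(t_gt_u) = t_g\theta(t_u)$.
\end{proof}

\subsection{Minimal Weights} \label{subsec:minimal}
Let $\xi \in E$, and let $W' = \{w \in W \,|\, w\xi - \xi \in \bb{Z}\Phi\}$ be its integral Weyl group, with the simple reflections determined by $\Phi^+$. Assume $\xi$ is dominant for $W'$. Define $W''$, $w'$, $w''$ as in the Introduction, and put $z_1 = w'w''$. We call $\xi$ {\bf minimal} if
$$c_{z_1}e^{\eta} = 0 \quad \text{for all } \eta \in \xi + \bb{Z}\Phi \text{ with } \|\eta\| < \|\xi\|.$$
Here $c_{z_1} \in \bb{Z}W'$ acts linearly on the exponents.

Let $\tilde{x} \in W_a$ take the alcove containing $-\xi + \varepsilon\rho$ to $\mathsf{A}$, where $\varepsilon > 0$ is small. Put $y = \tilde{x}(-\xi) \in \overline{\mathsf{A}}$ and write $W_y = W_J$ with $J \subset S$. An element $w \in W'$ gives the affine map $p \mapsto w(p + \xi) - \xi$. Conjugating by $\tilde{x}$, we identify $W'$ with $W_J$ as Coxeter groups. Let $x$ be the minimal element of $\tilde{x}W$. Since $x(0) - y$ is dominant for $W_J$, the element $x$ is minimal in $W_JxW$.

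For $g \in \Wt$ put $\eta(g) = \xi + \tilde{x}^{-1}g^{-1}(0)$. For $h \in \bb{Z}W' = \bb{Z}W_J$, the definitions give
\begin{align} \label{eq:dict}
\tilde{x}^{-1}hxe^0 = e^{-\xi}\cdot he^{\xi}, \qquad \Ind(g\,h\,xe^0) = \Ind(e^{-\eta(g)}\cdot he^{\xi}).
\end{align}
Moreover $\eta$ is a bijection $W\backslash \Wt \to \xi + \Lambda$, with $\eta(x^{-1}) = \xi$ and $\|\eta(g)\| = \|g(y)\|$. If $b \in \Wt^J$, then $\eta(b)$ is dominant for $W'$. Every $W'$-dominant element of $\xi + \Lambda$ equals $\eta(b)$ for some $b$ minimal in $WbW_J$.

\begin{lemma} \label{lem:minimal}
If $\xi$ is minimal, then $D(x)$ contains every $u \in \Wt$ with $u \leq_L z_1$.
\end{lemma}
\begin{proof}
Let $x' < x$ and $\eta = \xi + \tilde{x}^{-1}x'(0) \in \xi + \bb{Z}\Phi$. By Lemma \ref{lem:dist}, $\|\eta\| = \|x'(0) - y\| < \|x(0) - y\| = \|\xi\|$. Hence $\tilde{x}^{-1}c_{z_1}x'e^0 = e^{-\xi}\cdot c_{z_1}e^{\eta} = 0$. So $z_1 \in D(x)$, and Proposition \ref{prop:clean} applies.
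\end{proof}

\section{Quantization}
\subsection{Maximal Ideals and Proof of Theorem C} \label{subsec:max}
Keep the notation of Section \ref{subsec:minimal}, without assuming that $\xi$ is minimal. By \cite{Ma} and \cite{Lu3}, there is an involution $z \mapsto z^*$ of $W'$, preserving each left cell, such that
\begin{align} \label{eq:mathas}
w'c_z \in \pm c_{z^*} + \sum_{z' <_L z} \bb{Z}\,c_{z'}.
\end{align}
They also show that $(w'd')^*$ is a distinguished involution whenever $d'$ is one. So $d = z_1^*$ is the distinguished involution of the left cell $\mc{C}' \subset W'$ of $z_1$.

Let $\mathsf{M}(\nu)$ be the Verma module of highest weight $\nu - \rho$, and $\mathsf{L}(\nu)$ its simple quotient. The annihilator $I$ of $\mathsf{L}(\xi)$ is the maximal ideal of infinitesimal character $\xi$. Let $z \in W'$ be minimal in $zW''$. By the Kazhdan-Lusztig character formula and the translation principle, the character of $\mathsf{L}(w'z\xi)$ is $w'c_ze^{\xi}$ divided by the Weyl denominator. Its annihilator is $I$ if and only if $z \in \mc{C}'$ (see \cite{Ja}).

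Let $\eta \in \xi + \Lambda$ be dominant for $W'$. The functor $\mc{L}(\mathsf{M}(\eta),-)$ of $G$-finite linear maps is exact on category $\mathrm{O}$, and sends simple modules to irreducible bimodules or to zero. It sends $\mathsf{M}(\nu)$ to a bimodule of class $\Ind(e^{\nu - \eta})$ (\cite{BG}, \cite[Chapter 6]{Ja}). Put
$$X(\eta,z) = \mc{L}(\mathsf{M}(\eta),\mathsf{L}(w'z\xi)), \qquad z \in \mc{C}'.$$
The nonzero $X(\eta,z)$ exhaust the irreducible bimodules with left annihilator $I$. Such a bimodule has right infinitesimal character $\eta$ and Langlands parameter $(w'z\xi,\eta)$, with $z$ of minimal length. In particular $U(\mf{g})/I = X(\xi,z_1)$.

\begin{proposition} \label{prop:char}
For $z \in \mc{C}'$ we have $X(\eta,z)|_{\KC} = \pm \Ind(e^{-\eta}\cdot c_{z^*}e^{\xi})$. If this is nonzero, its unique maximal term is $(z^*\xi - \eta)^+$.
\end{proposition}
\begin{proof}
By the above, $X(\eta,z)|_{\KC} = \Ind(e^{-\eta}\cdot w'c_ze^{\xi})$. If $z'$ is minimal in $z'W''$, then $z_1 = gz'$ with lengths adding, so $z_1 \leq_L z'$. Hence every $z' <_L z_1$ has a right descent in $W''$, and $c_{z'}e^{\xi} = 0$. The formula now follows from \eqref{eq:mathas}.

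Let $W'_{\eta}$ be the stabilizer of $\eta$ in $W'$. If $z^*$ has a left descent in $W'_{\eta}$, the formula gives zero. Otherwise $z^*$ is minimal in $W'_{\eta}z^*W''$. Let $r \in W'$ be the reflection in a positive root $\alpha$, and suppose $rg < g$. Then $\langle g\xi,\alpha^{\vee}\rangle \leq 0 \leq \langle \eta,\alpha^{\vee}\rangle$. So $rg\xi - \eta$ lies on the segment from $g\xi - \eta$ to $r(g\xi - \eta)$, and it is an endpoint only if $r$ fixes $g\xi$ or $\eta$. It follows that $(g\xi - \eta)^+ < (z^*\xi - \eta)^+$ for all $g < z^*$.
\end{proof}

\noindent {\it Proof of Theorem C}. By Theorem \ref{thm:LMM}, $X_{\mc{O},\pi}$ has maximal left annihilator, so it equals $X(\eta,z)$. Its class is $R(\mc{O},\pi) = IC(\mc{O},\pi)$. Now compare Proposition \ref{prop:char} with \eqref{eq:LV}. For trivial $\pi$ the bimodule is spherical, so it is $U(\mf{g})/I = X(\xi,z_1)$, and $z_1^* = d$. \qed

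\begin{example} \label{eg:local} \mbox{}\\
(a) Let $\mc{O} = [2,2]$ in $\mf{sp}(4,\bb{C})$, so $\xi = \eta = (1,0)$ and $W' = W$. Let $s_1$ exchange the coordinates and $s_2$ change the last sign. Then $\mc{C}' = \{s_1, s_2s_1, s_1s_2s_1\}$, and $*$ exchanges $z_1 = s_1s_2s_1$ with $s_1$. We get $\Gamma(\mc{O},\mathrm{triv}) = (1,1)$ and $\Gamma(\mc{O},\mathrm{sgn}) = (2,0)$, in agreement with \cite{W}.

\noindent (b) For the orbit $4A_1$ in $E_8$ we have $\xi = \rho/2$, and $W'$ has type $D_8$. So $d = w' = -1$ and $\Gamma(4A_1,\mathrm{triv}) = \rho$.
\end{example}

\subsection{Proof of Theorem A for classical groups and birationally rigid orbits} \label{subsec:weak}
An ideal $I$ with real infinitesimal character $\xi$ is {\bf weakly unipotent} if, for each module $N$ annihilated by $I$ and each finite dimensional representation $F$ of the adjoint group, all infinitesimal characters in $N \otimes F$ have norm at least $\|\xi\|$. Ma and Yu \cite[Theorem 1.1]{MY} proved that $I(\mc{O})$ is weakly unipotent if $G$ is classical or $\mc{O}$ is birationally rigid. Their proof for the exceptional groups uses a computer. Theorems B and C do not depend on it.

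\begin{lemma} \label{lem:weak}
If the maximal ideal of infinitesimal character $\xi$ is weakly unipotent, then $\xi$ is minimal.
\end{lemma}
\begin{proof}
Let $\mc{S}$ be the span of the characters of all subquotients of the modules $\mathsf{L}(\xi) \otimes F$, with $F$ as above. Choose $\xi' \in \xi + \bb{Z}\Phi$ regular and dominant. Translation to $\xi$ takes $\mathsf{L}(w''\xi')$ to $\mathsf{L}(\xi)$, so by adjunction its character lies in $\mc{S}$. The numerator of this character is $w'c_{z_1}e^{\xi'}$. Wall-crossing functors and translation functors within $\xi + \bb{Z}\Phi$ preserve $\mc{S}$. So $w'c_{z_1}e^{\eta}$ is the numerator of an element of $\mc{S}$ for every $\eta \in \xi + \bb{Z}\Phi$. This element has infinitesimal character $\eta$, and therefore vanishes when $\|\eta\| < \|\xi\|$.
\end{proof}

\noindent {\it Proof of Theorem A(b)}. Let $\xi$ be the infinitesimal character of $I = I(\mc{O})$, and let $\mc{C}$ be the left cell of $d$ in $\Wt$. By Lemmas \ref{lem:weak} and \ref{lem:minimal}, Proposition \ref{prop:clean} applies to all $u \leq_L d$. Put $\delta = w_{\Gamma(\mc{O},\mathrm{triv})}$. By Theorem \ref{thm:bez} and \cite{LX}, $\delta$ is a distinguished involution, and its left cell $\mc{C}_{\delta}$ contains every $w_{\Gamma(\mc{O},\sigma)}$. We first show that $\theta$ induces a bijection $\mc{C} \to \mc{C}_{\delta}$.

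By \eqref{eq:clean}, $c_dx - \sum_p n_{d,p}c_p$ has image zero in $\bb{Z}[\Wt/W]$. Applying $g \mapsto g^{-1}$, we see that $x^{-1}c_d - \sum_p n_{d,p}c_{p^{-1}}$ has image zero in $\bb{Z}[W\backslash\Wt]$. Here $p \sim_R d$, so $p^{-1} \in \mc{C}$. Theorem \ref{thm:LMM}, Proposition \ref{prop:char} and \eqref{eq:dict} now give
$$\pm R(\mc{O}) = \Ind(x^{-1}c_dxe^0) = \sum_{p,w} n_{d,p}\, n_{p^{-1},w} \Ind(c_we^0).$$
Each $w$ in the sum satisfies $w \sim_R p^{-1}$ with $p \in W^f$, so it is minimal in $WwW$. By Theorem \ref{thm:bez}, the classes $\Ind(c_we^0)$ of such elements are linearly independent, and $R(\mc{O}) = \pm\Ind(c_{\delta}e^0)$. All coefficients are nonnegative, and $\theta(t_u) = t_u\theta(t_d)$ for $u \in \mc{C}$. Hence
$$\Big(\sum_p n_{d,p}t_{p^{-1}}\Big)\Big(\sum_p n_{d,p}t_p\Big) = t_{\delta}.$$
Since each $t_{p^{-1}}t_p$ is nonzero, we must have $\theta(t_d) = t_p$ for a single $p$, with $t_{p^{-1}}t_p = t_{\delta}$.

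Then $t_pt_{p^{-1}}$ is an idempotent. It has the form $t_d + f$, where $f = t_dft_d$ has nonnegative coefficients. Squaring gives $f + f^2 = 0$, so $f = 0$. Thus right multiplication by $t_p$ and by $t_{p^{-1}}$ are inverse maps between the spans of $\mc{C}$ and $\mc{C}_{\delta}$. Both have nonnegative integer matrices, so they permute the bases, as claimed.

Let $u_{\sigma} \in \mc{C}$ correspond to $w_{\Gamma(\mc{O},\sigma)}$. Then
\begin{align} \label{eq:usigma}
\Ind(c_{u_{\sigma}}xe^0) = \pm IC(\mc{O},\sigma).
\end{align}
Inverting \eqref{eq:geck}, we write $c_{u_{\sigma}}$ as an integer combination of elements $bc_z$ with $b \in \Wt^J$ and $z \leq_L z_1$. Those with $z \notin \mc{C}'$ annihilate $xe^0$, as in the proof of Proposition \ref{prop:char}. For $z \in \mc{C}'$,
\begin{align} \label{eq:irr}
\Ind(b\,c_{z^*}xe^0) = \pm X(\eta(b),z)|_{\KC}.
\end{align}
So \eqref{eq:usigma} expresses $IC(\mc{O},\sigma)$ in the required form.

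For the remaining statements, write $u_{\sigma} = b_{\sigma}z_{\sigma}^*$ with $b_{\sigma} \in \Wt^J$ and $z_{\sigma} \in \mc{C}'$. An element $u <_L d$ lies in a strictly lower two-sided cell. So among all $u \leq_L d$, the class $\Ind(c_uxe^0)$ involves $IC(\mc{O},\sigma)$ only for $u = u_{\sigma}$. By \eqref{eq:geck} and \eqref{eq:irr}, the isotropy representation of $X(\eta(b_{\sigma}),z_{\sigma})$ contains $\sigma$ once.

Suppose $\sigma$ also occurs in $X(\eta(b),z)$, where $b$ is minimal in $WbW_J$. The same two equations show that $(b,z) = (b_{\sigma},z_{\sigma})$ or $b_{\sigma} < b$. In the second case $\|\eta(b_{\sigma})\| < \|\eta(b)\|$ by Lemma \ref{lem:dist}. This proves uniqueness. If one bimodule $X(\eta(b),z)$ is minimal for both $\sigma$ and $\sigma'$, then $u_{\sigma} = bz^* = u_{\sigma'}$, so $\sigma = \sigma'$. \qed

\subsection{Proof of Theorem A for all nilpotent orbits} \label{subsec:all}
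Choose a parabolic subgroup $P = MU$ such that $\mc{O}$ is birationally induced from a birationally rigid orbit $\mc{O}_M$. The group $M$ has a finite central cover which is a product of a torus and simply connected simple groups. Apply Theorem A(b) to the simple factors. Realize each character of the torus by a one-dimensional bimodule with left infinitesimal character $0$. Take tensor products, and keep the constituents that descend to $M$. This shows that $K^M(\mc{O}_M)$ is spanned by the isotropy representations of irreducible bimodules $X_M$ with left annihilator $I(\mc{O}_M)$.

Let $X$ be parabolically induced from such an $X_M$. It is supported on $\overline{\mc{O}}$, and by Theorem \ref{thm:LMM} its left infinitesimal character is that of $I(\mc{O})$. A primitive ideal strictly contained in $I(\mc{O})$ has a larger associated variety, so all constituents of $X$ have left annihilator $I(\mc{O})$.

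The class $X|_{\KC}$ is obtained from that of $X_M$ by $\Ind_M^G$. Equivalently, one pulls $\mathrm{gr}\, X_M$ back to $G \times_P (\overline{\mc{O}}_M + \mf{u})$ and pushes it forward to $\overline{\mc{O}}$. By birationality, $\mc{O}$ is an open subset of $G \times_P (\mc{O}_M + \mf{u})$. So the effect on isotropy representations is the map
$$K^M(\mc{O}_M) \cong K^G(G \times_P (\mc{O}_M + \mf{u})) \longrightarrow K^G(\mc{O}).$$
Restriction to an open subset is surjective on $K$-groups. This proves the first statement of Theorem A(a), and the second follows by induction on $\dim \mc{O}$. \qed

\section{Proof of the Formula for Richardson Orbits} \label{sec:B}
\subsection{Proof of Theorem B}
Take $L$ to be a standard Levi subgroup, with roots $\Phi_L$, simple roots $\Pi_L$ and Weyl group $W_L$. Let $\mc{I}_L$ be the $\Wt$-submodule of $\bb{Z}[\Lambda]$ generated by
$$\Delta_L = \prod_{\alpha \in \Phi_L^+}(1 - e^{\alpha}).$$
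Thus $\mc{I}_L$ is the ideal generated by the $W$-conjugates of $\Delta_L$.

\begin{proposition} \label{prop:homog}
Let $f = \sum_{w \in W^f} m_wc_we^0$ lie in $\mc{I}_L$, and let $\mc{R}$ be a right cell. Then the partial sum over $w \in \mc{R}$ also lies in $\mc{I}_L$.
\end{proposition}
\begin{proof}
Put $\xi = \rho_L + \epsilon$, where $\epsilon$ is a small generic vector orthogonal to $\Phi_L$. Then $W' = W_L$, $z_1 = w'$, and $c_{z_1}$ is the alternating sum over $W_L$ up to sign. Suppose $c_{z_1}e^{\eta} \neq 0$ with $\eta \in \xi + \bb{Z}\Phi$. Then $\eta$ is $W_L$-conjugate to $\xi + \beta$ for an $L$-dominant $\beta \in \bb{Z}\Phi$, and
$$\|\eta\|^2 - \|\xi\|^2 = \|\beta\|^2 + 2(\beta,\rho_L) + 2(\beta,\epsilon) \geq \|\beta\|(\|\beta\| - 2\|\epsilon\|) \geq 0.$$
So $\xi$ is minimal. By \eqref{eq:dict} and the Weyl denominator formula,
\begin{align} \label{eq:IL}
\mc{I}_L = \bb{Z}\Wt \cdot c_{z_1}xe^0.
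\end{align}
By \eqref{eq:geck}, this is the span of the $c_uxe^0$ with $u \leq_L z_1$. By Lemma \ref{lem:minimal} and Proposition \ref{prop:clean}, each of these involves only one right cell.
\end{proof}

Fix a point $o \in \mathsf{A}$. Call $\nu \in \Lambda$ {\bf $L$-large} if there is $w \in W$ with $\langle w(\nu - o),\alpha^{\vee}\rangle > 1$ for all $\alpha \in \Pi_L$. For dominant $\lambda$ and any root $\alpha$, the inequality $\langle \lambda - o,\alpha^{\vee}\rangle > 1$ is equivalent to $\langle \lambda,\alpha^{\vee}\rangle \geq 2$. So a dominant weight is $L$-large exactly when it equals $(\mu + 2\rho_L)^+$ for some $L$-dominant $\mu$.

\begin{lemma} \label{lem:large}
If $\nu$ is maximal in the Bruhat order among the exponents of some $f \in \mc{I}_L$, then $\nu$ is $L$-large.
\end{lemma}

We deduce the theorem first, and prove the lemma in Section \ref{subsec:lem}.\\

\noindent {\it Proof of Theorem B}. Let $F_{\mu} \in K^G(\mc{N})$ be the direct image of the vector bundle on $T^*(G/P)$ defined by $V_{\mu}$. It is supported on $\overline{\mc{O}}$, and by birationality its restriction to $\mc{O}$ is $V_{\mu}|_{G_e}$. So the coefficient of $IC(\mc{O},\sigma)$ in $F_{\mu}$ is the multiplicity of $\sigma$ in $V_{\mu}$. As a $G$-module,
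$$F_{\mu} = \Ind_L^G(V_{\mu}) = \Ind(e^{\mu}\Delta_L) = \sum_{w \in W_L} \mathrm{sgn}(w) \Ind(e^{\mu + \rho_L - w\rho_L}).$$
As in Proposition \ref{prop:char}, the unique maximal term is $(\mu + 2\rho_L)^+$, with coefficient $\pm 1$. By \eqref{eq:LV}, the basis element with $\Gamma = (\mu+2\rho_L)^+$ occurs in $F_{\mu}$ with coefficient $\pm 1$, and all other basis elements that occur have smaller $\Gamma$. In particular,
\begin{align} \label{eq:upper}
\Gamma(\mc{O},\sigma) \leq (\mu + 2\rho_L)^+ \quad \text{whenever } \sigma \text{ occurs in } V_{\mu}.
\end{align}

Now let $\lambda = \Gamma(\mc{O},\sigma)$. The bundles defined by the $V_{\mu}$ span $K^G(T^*(G/P))$, and this group surjects onto $K^G(\mc{O})$. So there is $f \in \mc{I}_L$ such that $\Ind(f) - IC(\mc{O},\sigma)$ is supported on the boundary of $\mc{O}$. Let $\mc{R}$ be the right cell of $w_{\lambda}$. Every element of $\mc{R} \cap W^f$ is minimal in its double coset, so by Theorem \ref{thm:bez} it is $w_{\Gamma(\mc{O},\sigma')}$ for some $\sigma'$. Hence the part of $f$ belonging to $\mc{R}$ is $\pm c_{w_{\lambda}}e^0$. By Proposition \ref{prop:homog},
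$$c_{w_{\lambda}}e^0 \in \mc{I}_L.$$
The largest exponent of this element in the Bruhat order is $\lambda$. By Lemma \ref{lem:large}, $\lambda = (\mu_0 + 2\rho_L)^+$ for some $L$-dominant $\mu_0$.

By the first paragraph, $\sigma$ occurs exactly once in every $V_{\mu}$ with $(\mu+2\rho_L)^+ = \lambda$. In particular equality holds in \eqref{eq:upper} for $\mu_0$. A strict inequality of dominant weights gives a strict inequality of norms, so equality holds for every $\mu$ that minimizes $\|\mu + 2\rho_L\|$. \qed

Birationality cannot be dropped. The orbit in Example \ref{eg:local}(a) is Richardson for $L = GL(1) \times Sp(2)$, where $(2\rho_L)^+ = (2,0)$, but $\Gamma(\mc{O},\mathrm{triv}) = (1,1)$.

\begin{example}
Let $\mc{O}$ be the even orbit $\widetilde{A}_2$ in $F_4$. Here $L$ has type $B_3$, and the reductive part of $G_e$ is $G_2 \subset Spin(7)$. Take $\Lambda = \bb{Z}^4 \cup (\bb{Z}+\frac{1}{2})^4$, with $2\rho_L = (0,5,3,1)$. The $L$-dominant weights are
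$$\mu = (k,\ m_1 + m_2 + \tfrac{m}{2},\ m_2 + \tfrac{m}{2},\ \tfrac{m}{2}), \qquad m_1,m_2,m \in \bb{Z}_{\geq 0},\quad k \in \tfrac{m}{2} + \bb{Z}.$$
Let $\omega_1$, $\omega_2$ be the highest weights of the $7$-dimensional and adjoint representations of $G_2$. Then $\mu$ restricts to $\bar{\mu} = (m_1+m)\omega_1 + m_2\omega_2$, and
$$\|\mu + 2\rho_L\|^2 = \|\bar{\mu} + 4\omega_1 + 2\omega_2\|^2 + k^2 + \tfrac{1}{3}(m_1 - \tfrac{m}{2} + 1)^2.$$
Let $\sigma$ have highest weight $\kappa = a\omega_1 + b\omega_2$. It occurs in $V_{\mu}$ if $\bar{\mu} = \kappa$, and only if $\bar{\mu} \geq \kappa$. When $\bar{\mu} = \kappa$, the sum of the last two terms is least for $m = \lceil 2a/3 \rceil$ and $k \in \{0,\frac{1}{2}\}$, and is then at most $\frac{1}{3}$. Taking $\bar{\mu} > \kappa$ increases the first term by at least $\frac{2}{3}$. So, with these values of $m$ and $k$,
$$\Gamma(\widetilde{A}_2,\sigma) = (k,\ a + b + 5 - \tfrac{m}{2},\ b + 3 + \tfrac{m}{2},\ 1 + \tfrac{m}{2})^+.$$
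\end{example}

\subsection{Proof of Lemma \ref{lem:large}} \label{subsec:lem}
Pair functions $\phi: \Lambda \to \bb{Z}$ with $\bb{Z}[\Lambda]$ by $\langle \phi, e^{\nu}\rangle = \phi(\nu)$. For each $\nu$ that is not $L$-large, we construct a function which annihilates $\mc{I}_L$, equals $1$ at $\nu$, and is supported on weights $\geq \nu$ in the Bruhat order. Pairing it with $f$ then proves the lemma. The construction combines the action of the Weyl group on characteristic cycles, as in \cite{KT}, with Laumon's global nilpotent cone \cite{La}. The subspaces $\mf{a}_{\nu}$ below are of the kind studied in \cite[Section 4]{AS} and \cite{GS}.

Let $G^{\vee}$ be the dual group, and let $\Bun$ be the stack of $G^{\vee}$-bundles on $\bb{P}^1$ with a Borel reduction at $0$. It is smooth. By the Birkhoff decomposition, its points are the double cosets $\mathbf{I}\,w\,G^{\vee}[t^{-1}]$ in $G^{\vee}((t))$, where $\mathbf{I}$ is the Iwahori subgroup of $\mathsf{A}$ and $w \in W^f$. We write $\mc{E}_{\nu}$ for the point with $w(0) = \nu$. Its closure consists of the $\mc{E}_{\nu'}$ with $\nu' \geq \nu$, and every point has an open neighborhood with finitely many points. So the constructible functions on $\Bun$ are all the functions on $\Lambda$.

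Cotangent vectors to $\Bun$ are Higgs fields with at most a simple pole at $0$, whose residue lies in the nilradical of the given Borel subalgebra. After dividing by $dt/t$, the cotangent space at $\mc{E}_{\nu}$ is
$$\bigoplus \mf{g}^{\vee}_{\alpha^{\vee}}\, t^k, \qquad \text{summed over } \alpha \in \Phi,\ k \in \bb{Z} \text{ with } \langle o,\alpha^{\vee}\rangle + k > 0 > \langle \nu,\alpha^{\vee}\rangle + k.$$
This is also the conormal space of the stratum $\mc{E}_{\nu}$. The values of these Higgs fields at $t = 1$ fill the subspace
$$\mf{a}_{\nu} = \bigoplus_{\langle o - \nu,\alpha^{\vee}\rangle > 1} \mf{g}^{\vee}_{\alpha^{\vee}}.$$
Let $B_{\nu} \subset G^{\vee}$ be the Borel subgroup whose roots are positive on $o - \nu$. Then $\mf{a}_{\nu}$ is a $B_{\nu}$-stable subspace of its nilradical, so $G^{\vee}\mf{a}_{\nu}$ is closed.

Let $e^{\vee}$ be a regular nilpotent element for the Levi subgroup $L^{\vee}$ dual to $L$. We claim that
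\begin{align} \label{eq:fixed}
e^{\vee} \in G^{\vee}\mf{a}_{\nu} \iff \nu \text{ is } L\text{-large}.
\end{align}
All simple systems of $\Phi_L$, including $-\Pi_L$, are $W_L$-conjugate. So $\nu$ is $L$-large exactly when some $w\mf{a}_{\nu}$ contains the root spaces of a simple system of $L^{\vee}$. This gives the implication from right to left.

Conversely, suppose the projective variety $\{gB_{\nu} \,|\, g^{-1}e^{\vee} \in \mf{a}_{\nu}\}$ is nonempty. The connected center of $L^{\vee}$ acts on it, and so has a fixed point. This point has the form $lwB_{\nu}$ with $l \in L^{\vee}$ and $w \in W$. Then $w\mf{a}_{\nu} \cap \mf{l}^{\vee}$ is a sum of root spaces inside the nilradical of a Borel subalgebra of $\mf{l}^{\vee}$. It contains the regular nilpotent element $l^{-1}e^{\vee}$, so it contains all the simple root spaces. This proves \eqref{eq:fixed}.

Let $\mc{Z} \subset \mf{g}^{\vee}$ be the union of the nilpotent orbits whose closures do not contain $e^{\vee}$. It is closed, so the Higgs fields whose value at $t=1$ lies in $\mc{Z}$ form a closed conic subset $\Sigma \subset T^*\Bun$. Let $\mc{M}$ be the group of functions whose characteristic cycle is supported in $\Sigma$. Characteristic cycles and local Euler obstructions are compatible with smooth pullback, so they are defined on $\Bun$ through any atlas.

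Let $\Eu_{\nu}$ be the local Euler obstruction of the closure of $\mc{E}_{\nu}$. It equals $1$ at $\nu$, and is supported on the weights $\geq \nu$. Up to sign, its characteristic cycle is the closure of the conormal space of $\mc{E}_{\nu}$. Every function is uniquely a locally finite combination of the $\Eu_{\nu}$. By \eqref{eq:fixed}, $\mc{M}$ consists of the combinations in which no $L$-large $\nu$ occurs. It therefore remains to prove that $\mc{M}$ annihilates $\mc{I}_L$.

First, $\mc{M}$ is stable under $W_a$. For $s \in S$, let $q_s: \Bun \to \Bun_s$ be the $\bb{P}^1$-bundle obtained by enlarging $\mathbf{I}$ to the parahoric subgroup of type $s$. Integration along its fibers with respect to the Euler characteristic gives
$$(q_s^*q_{s*}\phi)(\nu) = \phi(\nu) + \phi(s\nu).$$
The codifferential of $q_s$ changes neither the bundle nor the Higgs field away from $0$. So the estimates for characteristic cycles under proper direct image and smooth pullback \cite[Chapter IX]{KS} show that $q_s^*q_{s*}$ preserves $\mc{M}$. Hence $s$ does too.

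By \eqref{eq:IL}, $\mc{I}_L$ is generated under $W_a$ by the elements $f_{\omega} = \omega c_{z_1}xe^0$, $\omega \in \Omega$. So it suffices to show that $\langle \Eu_{\nu}, f_{\omega}\rangle = 0$ when $\nu$ is not $L$-large. We have $sf_{\omega} = -f_{\omega}$ for all $s \in \omega J\omega^{-1}$. Let $\psi_s$ be the simple affine root of $s$, positive on $\mathsf{A}$. For $s \in \omega J\omega^{-1}$, the linear parts of the $\psi_s$ form a $W$-conjugate of the set of simple coroots of $L$. If $\psi_s(\nu) \leq -1$ for all these $s$, then $\psi_s(o) - \psi_s(\nu) > 1$ for all of them, and $\nu$ would be $L$-large.

So $\psi_s(\nu) \geq 0$ for some $s \in \omega J\omega^{-1}$, that is, $s\nu \geq \nu$. Then $\mc{E}_{\nu}$ is dense in $q_s^{-1}q_s(\mc{E}_{\nu})$, and $\Eu_{\nu}$ is pulled back from $\Bun_s$. Thus $\Eu_{\nu}$ is fixed by $s$, while $sf_{\omega} = -f_{\omega}$. Hence $\langle \Eu_{\nu}, f_{\omega}\rangle = 0$. \qed

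\end{document}
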